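\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{itheorem}{Theorem}
\newtheorem{icorollary}[itheorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbf{N}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\tow}{tow}

\begin{document}

\title[Tolerating every deletion]{Random sets that tolerate every deletion,\\ and the height of their towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hutchcroft, Monod and Tamuz proved that a random finite set of integers can be $\epsilon$-invariant under the deletion of each of its first $k$ entries. We construct a random set with bounded gaps that is $\epsilon$-invariant under the deletion of its $i$th entry for every $i$. The gaps are bounded by a tower of exponentials of height $(2+o(1))/\epsilon$, and we prove that the constant $2$ is optimal. We deduce matching estimates for the amenability of the facial monoid.
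\end{abstract}

\maketitle

\section{Introduction}
\subsection*{Results}
List the points of a set $E\subseteq\NN$ as $y_1<y_2<\cdots$ and put $\alpha_i(E)=E\sm\{y_i\}$. Call a random set \textbf{$(k,\epsilon)$-tolerant} if it has at least $k$ points and its law $\mu$ satisfies $\|\alpha_i\mu-\mu\|\le\epsilon$ in total variation for all $i\le k$. Hutchcroft, Monod and Tamuz \cite[Thm.~1]{HMT} showed that finitely supported tolerant laws exist for all $k$ and $\epsilon>0$. Their proof uses invariant means and gives no bounds.

We show that one random set can serve for all $k$, and that it can have bounded gaps. Define $\tow(0)=1$ and $\tow(h+1)=2^{\tow(h)}$, and let $\log^*x$ be the least $h$ with $\tow(h)\ge x$.

\begin{itheorem}\label{thm:uniform}
For every $0<\epsilon\le 1$ there is an integer $B$ with
\[
\log^* B\le \frac2\epsilon+\log^*\frac1\epsilon+O(1)
\]
and an explicit random set $E\subseteq\NN$, meeting every interval $(cB,(c+1)B]$ with $c=0,1,2,\ldots$, whose law satisfies $\|\alpha_i\mu-\mu\|\le\epsilon$ for all $i\in\NN$.
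\end{itheorem}

Let $N(k,\epsilon)$ be the least $N$ for which $\{1,\ldots,N\}$ has a $(k,\epsilon)$-tolerant random subset. Theorem~\ref{thm:uniform} implies that $N(k,\epsilon)$ is linear in $k$ when $\epsilon$ is fixed. Our main result estimates the ratio.

\begin{itheorem}\label{thm:height}
Let $k\ge2$ and $0<\epsilon\le1$, and put $\rho=1/k+\epsilon/2$. Then
\[
\frac{1-O(\rho^{1/54})}{\rho}\ \le\ \log^*\frac{N(k,\epsilon)}{k}\ \le\ \min\Big\{k,\frac2\epsilon\Big\}+\log^*\frac1\epsilon+O(1).
\]
This lower bound holds for $\log^*(\EE y_k/k)$ in every $(k,\epsilon)$-tolerant random set, finite or not.

If $k\le1/\epsilon$, then moreover $\log^*(N(k,\epsilon)/k)\ge(1-o(1))k$ as $k\to\infty$.
\end{itheorem}

Thus, as $\epsilon\to0$,
\[
\log^*\frac{N(k,\epsilon)}{k}\ \sim\
\begin{cases}
k&\text{if } \log^*(1/\epsilon)\ll k\le 1/\epsilon,\\
2/\epsilon&\text{if } k\epsilon\to\infty .
\end{cases}
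\]
In particular, the constant $2$ in Theorem~\ref{thm:uniform} cannot be lowered, even if only the average gap is to be bounded. In the window $1/\epsilon<k=O(1/\epsilon)$ we determine the height only up to a factor $2+o(1)$.

The fixed-point theorem of \cite{HMT} says that the facial monoid
\[
S=\big\langle s_i : s_js_i=s_is_{j+1}\ \ \forall\,1\le i\le j\big\rangle
\]
is amenable. Let $\Lambda(k,\epsilon)$ be the least $\Lambda$ such that some finitely supported probability distribution $\mu$ on words of length at most $\Lambda$ satisfies $\|s_i\mu-\mu\|\le\epsilon$ in $S$ for all $i\le k$.

\begin{icorollary}\label{cor:monoid}
The bounds of Theorem~\ref{thm:height} hold with $k+\Lambda(k,\epsilon)$ in place of $N(k,\epsilon)$.
\end{icorollary}

\subsection*{Discussion of the results}
The closest earlier work is by Jakobsen \cite{Jak}. He studied random increasing sequences of length $n$ in which any two subsequences of equal length are $\epsilon$-close in law. For fixed $n$, and $\epsilon$ small in terms of $n$, he showed that the optimal range is a tower of $n-2$ exponentials with $\Theta_n(1/\epsilon)$ on top. This was applied to games in \cite{JSC}, and Gravin, Sun and Tang \cite{GST} obtained bounds of the same kind for online algorithms. Averaging the initial segments of Jakobsen's sequence already gives an explicit proof of \cite[Thm.~1]{HMT}, with a tower of height $k+O(1/\epsilon)$. In all these bounds the tower grows with the length of the sequence. Our theorems show that for deletion tolerance it stops growing, and they identify the height at which it stops.

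Theorem~\ref{thm:uniform} is proved by concatenating Jakobsen's blocks, with random sizes between $1$ and the height $m$ of the tower. The boundaries between blocks then have density about $2/m$. A deletion can reach a boundary from either side, and the resulting error equals this density.

The lower bound takes most of the work. We repeatedly pass from a sequence to the highest binary digits in which its terms differ, a device familiar from the stepping-up lemma \cite{EHR}. Moore \cite{Moo} iterated a related operation on binary trees to bound F\o lner sets in Thompson's group. There a constant factor is lost in the error at each step, so that the height obtained is logarithmic in $1/\epsilon$. To avoid such losses we locate, in an arbitrary tolerant set, ``walls'' that play the role of the boundaries between blocks. We then use a single test function that accounts for all levels of the tower at once.

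\subsection*{Convention}
We write $\NN=\{1,2,\ldots\}$, $[n]=\{1,\ldots,n\}$ and $\|\mu-\nu\|=\sup_A|\mu(A)-\nu(A)|$. Implied constants are absolute unless indicated. An interval of a set $Y\subseteq\NN$ is a set of consecutive points of $Y$, and distances in $Y$ are measured by counting points.

\section{Proof of Theorem~\ref{thm:uniform}: Blocks of random size}

The blocks come from Jakobsen's recursion \cite[\S4]{Jak}, which we present in the form that we need.

\begin{lemma}\label{lem:blocks}
Let $m\ge1$ and $b\ge2$ be integers, and put $B_1=b+m$ and $B_{t+1}=2b^{B_t+1}$. For $t\ge1$ and $0\le\ell\le m$ there are distributions $\nu^t_\ell$ on the $\ell$-element subsets of $[B_t]$ such that
\[
\|\alpha_i\nu^t_\ell-\nu^t_{\ell-1}\|\le t/b\qquad\text{for }1\le i\le\min\{t,\ell\}.
\]
Moreover $\log^*B_t\le t+\log^*(b+m)+O(1)$.
\end{lemma}

\begin{proof}
For $t=1$, take $\{x+1,\ldots,x+\ell\}$ with $x$ uniform in $[b]$. To define $\nu^{t+1}_\ell$ for $\ell\ge1$, draw $\{u_1<\cdots<u_{\ell-1}\}$ from $\nu^t_{\ell-1}$. Given this set, choose independently $y_1$ uniform in $[b^{B_t+1}]$ and each $y_{i+1}-y_i$ uniform in $[b^{u_i}]$. Then $y_\ell\le B_{t+1}$.

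The case $\ell=1$ is trivial, so let $\ell\ge2$. Deleting $y_1$ adds the first increment to the starting point. Deleting $y_i$ for $1<i<\ell$ adds the $(i-1)$th increment to the $i$th. In both cases a uniform variable is shifted by at most $1/b$ times its range. Deleting $y_\ell$ drops the last increment. So deleting $y_i$ gives, up to $1/b$ in total variation, the set built from the $u$'s with $u_{\max\{1,i-1\}}$ deleted. This completes the induction.

Finally, $\xi_t=4B_t\log_2b$ satisfies $\xi_{t+1}\le2^{\xi_t}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Take $m=\lceil2/\epsilon\rceil$, $b=\lceil3m/\epsilon^2\rceil$ and $B=B_m$. Let $L_0,L_1,\ldots$ be independent, with $L_c$ uniform in $[m]$ for $c\ge1$ and
\[
\PP(L_0=\ell)=\pi_\ell:=\frac{2\max\{m+1-\ell,0\}}{m(m+1)}\qquad(\ell\ge1).
\]
Given these sizes, place in each cell $(cB,(c+1)B]$ a translate of an independent sample of $\nu^m_{L_c}$. Let $E$ be the union.

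The probability $v_n$ that $n$ is one of the sums $L_0+\cdots+L_c$ satisfies
\begin{equation}\label{eq:renewal}
v_n=\pi_n+\frac1m\sum_{\max\{1,n-m\}\le j<n}v_j .
\end{equation}
By induction, $v_n=2/(m+1)$ for all $n\ge1$.

Fix $i$. The $i$th point of $E$ lies in the cell $c=c(L)<i$, the least $c$ with $L_0+\cdots+L_c\ge i$. Given $L$, the set $\alpha_iE$ is $(m/b)$-close in law to the set built from the sizes $L'=L-e_c$, where $e_c$ is the $c$th unit vector. It remains to compare $L'$ with $L$, and only their first $i$ coordinates matter.

If $\lambda\in[m]^i$ and $c=c(\lambda)$, then $c(\lambda+e_c)=c$. Hence $\PP(L'=\lambda)\ge\PP(L=\lambda+e_c)$. The distance between the laws of $L'$ and $L$ is therefore at most the following sum of non-negative terms:
\[
\sum_\lambda\big(\PP(L=\lambda)-\PP(L=\lambda+e_{c(\lambda)})\big)
=\sum_{\ell\ge i}(\pi_\ell-\pi_{\ell+1})+\PP\big(c(L)\ge1,\ L_{c(L)}=m\big).
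\]
This equals the right hand side of \eqref{eq:renewal} for $n=i$. We conclude that
\[
\|\alpha_i\mu-\mu\|\le\frac2{m+1}+\frac mb\le\frac{2\epsilon}{2+\epsilon}+\frac{\epsilon^2}3\le\epsilon.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:height}]
The first $k$ cells contain at least $k$ points. So $E\cap[kB]$ is $(k,\epsilon)$-tolerant, and $N(k,\epsilon)\le kB$.

If $k\le2/\epsilon$, take instead $b=\lceil2k/\epsilon\rceil$ and $m=k+\lceil2/\epsilon\rceil$, and average $\nu^k_\ell$ over $k\le\ell<m$. The error is at most $1/(m-k)+k/b\le\epsilon$, and $\log^*B_k\le k+\log^*(1/\epsilon)+O(1)$.
\end{proof}

\section{Test functions and regular sequences}

Let $y_1<\cdots<y_k$ be random positive integers and write $Y_n=\{y_1,\ldots,y_n\}$. If these are the first points of a $(k,\epsilon)$-tolerant set $E$, then
\begin{equation}\label{eq:tol}
\alpha_iY_n\text{ and }Y_{n-1}\text{ are $\epsilon$-close in law, for all }1\le i\le n\le k.
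\end{equation}
Indeed, these sets consist of the first $n-1$ points of $\alpha_iE$ and of $E$. It follows from \eqref{eq:tol} that deleting $d$ prescribed entries of $Y_n$ gives a set that is $d\epsilon$-close in law to $Y_{n-d}$. Our goal is the following.

\begin{proposition}\label{prop:main}
Assume \eqref{eq:tol}, and assume that $y_k\le\tow(h)$ almost surely. Let $\rho=1/k+\epsilon/2$.
\begin{enumerate}
\item We have $h\ge(1-O(\rho^{1/54}))/\rho$.
\item If $k\epsilon\le1$, then $h\ge(1-o(1))k$ as $k\to\infty$.
\end{enumerate}
\end{proposition}

A \textbf{gap} of a finite set $Y$ is a pair of consecutive points. Deleting an interior point $y$ merges its two gaps into a gap $g_y$ of $Y\sm y$. For a function $\phi(Y,g)$ of a set and one of its gaps, put
\[
\Delta\phi(Y)=\sum_{y\text{ interior}}\phi(Y\sm y,g_y)-\sum_g\phi(Y,g).
\]

\begin{lemma}\label{lem:test}
If $0\le\phi\le1$ and $1\le n_0<k$, then
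\[
\sum_{n=n_0+1}^k\EE\,\Delta\phi(Y_n)\le\EE\sum_g\phi(Y_{n_0},g)+\epsilon\sum_{n=n_0}^{k-1}n .
\]
For $n_0=1$ the right hand side is at most $\epsilon k^2/2$.
\end{lemma}

\begin{proof}
Let $\Phi_n=\EE\sum_g\phi(Y_n,g)\ge0$. The gap $g_{y_i}$ is the $(i-1)$th gap of $\alpha_iY_n$. So \eqref{eq:tol} gives $\EE\Delta\phi(Y_n)\le\Phi_{n-1}-\Phi_n+(n-2)\epsilon$. Now sum over $n$.
\end{proof}

For distinct integers $a,b\ge0$, let $\delta(a,b)\ge0$ be the position of the highest binary digit in which they differ. Set $\delta(a,a)=-1$. If $a\ne c$ and $b$ lies weakly between them, then
\[
\delta(a,c)=\max\{\delta(a,b),\delta(b,c)\}\qquad\text{and}\qquad\delta(a,b)\ne\delta(b,c).
\]
The \textbf{derived sequence} of $z=(z_i)$ is $\partial z=(\delta(z_i,z_{i+1}))$. We call $z$ \textbf{$K$-regular} if $z,\partial z,\ldots,\partial^Kz$ are all strictly monotone. A \textbf{window}, that is, a subsequence of consecutive terms, inherits this property.

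\begin{lemma}\label{lem:regular}
Let $M\ge\max\{K,3\}$, and let $\nu$ be a finite measure on the non-constant, weakly monotone sequences of $4M$ non-negative integers. Suppose that
\begin{equation}\label{eq:spread}
|\nu(z_I\in A)-\nu(z_J\in A)|\le\theta
\end{equation}
for all index sets $I,J$ of equal size and all sets $A$. Then $z_{[M]}$ is $K$-regular outside a set of measure $O(M^2\theta)$.
\end{lemma}

\begin{proof}
For $0\le j\le K$ we define weakly monotone sequences $z^j$ indexed by the integer interval $I_j=[2j+1,4M-j]$, starting from $z^0=z$. For $a<b<c$ in $I_j$, let $A^j_{abc}$ be the event $\delta(z^j_a,z^j_b)<\delta(z^j_b,z^j_c)$. With $u=\min I_j$ and $v=\max I_j$, put for $i\in I_{j+1}$
\[
z^{j+1}_i=
\begin{cases}
\max\{0,\delta(z^j_u,z^j_i)\}&\text{on }A^j_{u,u+1,v},\\
\max\{0,\delta(z^j_i,z^j_v)\}&\text{otherwise.}
\end{cases}
\]
Then $z^j_i$ is a function of $z_i$ and of the entries of $z$ outside $I_j$, and this function does not depend on $i$. Hence $z^j$ satisfies \eqref{eq:spread} with the same $\theta$.

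If two triples differ in one coordinate, the corresponding events $A^j$ are nested, and so they differ by a set of measure at most $\theta$. Three such changes lead from $(a,a+1,a+2)$ to $(a+1,a+2,a+3)$. Thus, outside measure $O(M\theta)$, the events $A^j_{a,a+1,a+2}$ and $A^j_{u,u+1,v}$ all hold or all fail. Also $\nu(z_i=z_{i+1})\le\nu(z_1=z_{4M})+\theta=\theta$.

Discard all these exceptional sets. If $z^j$ is strictly monotone and $j<K$, then $\partial z^j$ is strictly monotone. If it increases, then $z^{j+1}_i=\delta(z^j_{i-1},z^j_i)$ for all $i$. If it decreases, then $z^{j+1}_i=\delta(z^j_i,z^j_{i+1})$ for all $i$. By induction, $z^j$ is strictly monotone and $\partial^j(z_{I_K})$ is a window of $z^j_{I_K}$, for all $j\le K$. So $z_{I_K}$ is $K$-regular. As $|I_K|\ge M$, one more use of \eqref{eq:spread} finishes the proof.
\end{proof}

\section{Runs and walls}

We now work under the hypotheses of Proposition~\ref{prop:main}. We may assume that $\rho$ is small and that $h\le2/\rho$. Let $R$ be the largest even integer not exceeding $\rho^{-1/27}$, and put
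\[
K=R^2,\qquad Q=R^6,\qquad M=5Q.
\]

A \textbf{threshold of scale $X$} is a random variable $r=\max\{X/2,X-G\}$, where $G\ge0$ is geometric with $\PP(G\ge t)=(1-X^{-1/2})^t$. Since $G$ is memoryless, for all integers $a$ and $t\ge1$ we have
\begin{equation}\label{eq:hazard}
\PP(a-t<r\le a)\le tX^{-1/2}\,\PP(r\le a)+e^{-\sqrt X/2}.
\end{equation}
For $0\le j<h$, choose thresholds $r_j$ of scale $R$ and $q_j$ of scale $Q$, all independent and independent of $Y_k$. The same thresholds are used for all sets $Y$ below. Whenever we apply \eqref{eq:tol} or Lemma~\ref{lem:test}, we first condition on them.

\subsection*{The decomposition}
Suppose that the points of an interval carry weakly monotone non-negative integer labels. The \textbf{rank} of a gap is $\delta$ of its two labels. A \textbf{cluster} is a non-empty set formed by all points whose labels lie in a given dyadic interval $[a2^t,(a+1)2^t)$. Clusters are intervals, and any two are nested or disjoint. The gaps bounding a cluster have higher rank than the gaps inside it. A gap of non-negative rank splits a unique cluster into two clusters, which we call its \textbf{flanks}.

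Let $Y\subseteq[\tow(h)]$. For each level $0\le j\le h$ we define a family of disjoint intervals of $Y$, the \textbf{runs}. Each run carries weakly monotone labels in $[0,\tow(h-j))$. The only run of level $0$ is $Y$, with $y$ labelled $y-1$. A run $U$ of level $j<h$ is treated as follows.

\begin{enumerate}
\item Call a cluster \textbf{large} if it has at least $r_j$ points, and call a gap a \textbf{junction} if both its flanks are large. Cut $U$ at its junctions into \textbf{pieces}, and discard the pieces with fewer than $r_j$ points.

\item A remaining piece $P$ has no two disjoint large clusters, since the gap of highest rank between them would be a junction. So $P$ has a least large cluster, its \textbf{core} $Z$. If $Z$ contains an endpoint of $P$, let $z$ be that endpoint (the left one if there is a choice) and remove the points with the same label as $z$. Otherwise let $z=\min Z$ and remove $Z$. What remains of $P$ on each side of $z$, if non-empty, is a \textbf{child} of $U$. The new label of a point is $\delta$ of its old label and that of $z$.

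\item If $K$ divides $j+1$, \textbf{trim} each child by removing $2R$ points from each end. A child with at most $4R$ points disappears.
\end{enumerate}
The children are the runs of level $j+1$. Every run has a point that belongs to none of its children.

We say that $U$ \textbf{creates} the following \textbf{walls}:
\begin{itemize}
\item the two points of any junction with at least $q_j$ points of $U$ on each side;
\item any core with at least $q_j$ points of its piece on each side, together with the two points next to that core.
\end{itemize}
A \textbf{wall gap} is a gap contained in a wall. Let $w(Y)$ be the total number of walls.

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}
\item Fewer than $R$ points of a run, even before trimming, share a label. Every core has fewer than $2R$ points.
\item Distinct walls are disjoint.
\item Between two disjoint runs with at least $Q$ points each lie the gaps of a wall, created by their last common ancestor.
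\end{enumerate}
\end{lemma}

\begin{proof}
(1) At level $0$ the labels are distinct. The points of a child with a given new label form a cluster of $P$ that misses $z$. This cluster does not contain the core, so it is not large. A core either has constant label or is the union of two clusters that are not large.

(2) Two junctions of a run cannot share a point, because the one of lower rank would have a flank of size one. A wall around a core contains no endpoint of its piece. Finally, the points of a wall are removed or become endpoints of children, whereas no wall contains an endpoint of the run that creates it.

(3) The two runs lie in distinct children of their last common ancestor, and these children have at least $Q$ points. If the children come from different pieces, then any junction between them is a wall. If they come from the same piece, then its core gives a wall.
\end{proof}

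\subsection*{The effect of a deletion}

\begin{lemma}\label{lem:stable}
Let $y$ lie in a run $U$ of level $j$. Suppose that $U$ has at least $2R$ points on each side of $y$, or that $K$ divides $j$. Then up to level $j$ the runs of $Y\sm y$ are those of $Y$ with $y$ removed, and the labels are the same.
\end{lemma}

\begin{proof}
At each step before level $j$, the point $y$ has at least $2R$ points on each side in the untrimmed child containing it, and hence in its piece. A flank of a junction that contains $y$ therefore has more than $2R$ points, and it stays large when $y$ is deleted. No cluster grows, so no new junction appears. Thus the pieces are unchanged.

The core has fewer than $2R$ points, and it is either removed or situated at an end of the piece. So it does not contain $y$. Consequently the core, the point $z$, the removed points and the new labels are unchanged. So are the trimmed points, since $y$ is not one of them.
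\end{proof}

Call a point $y$ of a wall \textbf{fragile} if $g_y$ is not a wall gap of $Y\sm y$. Let $f(Y)$ be the number of fragile points. From now on, $\sum_n$ stands for $\sum_{n=1}^k$.

\begin{lemma}\label{lem:walls}
We have
\[
\sum_n\EE\big(w(Y_n)+1\big)=O(\rho k^2)\qquad\text{and}\qquad\sum_n\EE f(Y_n)=O(R^{-1/2}\rho k^2).
\]
\end{lemma}

\begin{proof}
Fix $Y$, and let $y$ be a point of a wall created by a run $U$ of level $j$. By Lemma~\ref{lem:stable}, $U\sm y$ is a run of level $j$ for $Y\sm y$.

Suppose first that the wall is a junction. Let $a$ be the size of its smaller flank, and $a'$ the number of points of $U$ on its shorter side. Then $y$ is not fragile unless $r_j=a$ or $q_j=a'$.

Suppose next that the wall surrounds the core $Z$ of a piece $P$, and that $P$ has $a'$ points on the shorter side of $Z$. As in the proof of Lemma~\ref{lem:stable}, deleting $y$ does not change the junctions. If $y\notin Z$, the core is unchanged. If $y\in Z$, the new core comes from a large cluster of $P$, so it contains $Z\sm y$; it has fewer than $2R$ points. In both cases $g_y$ meets the new core. So $y$ is not fragile unless $q_j>a'-2R$.

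The runs of level $j$ depend only on earlier thresholds, and their cores depend in addition only on $r_j$. Condition on these data and apply \eqref{eq:hazard} to each gap and to each core. A wall has at most $2R+1$ points, and $R^2Q^{-1/2}=1/R$. We obtain
\begin{equation}\label{eq:fragile}
\EE f(Y)=O\big(R^{-1/2}\,\EE w(Y)+|Y|hR\,e^{-\sqrt R/2}\big).
\end{equation}
Since $h\le2/\rho$ and $1/\rho=O(R^{27})$, the last term is $O(R^{-1/2}\rho|Y|)$.

Let $\omega(Y,g)$ be the indicator that $g$ is a wall gap. Each wall has one more point than it has gaps, so
\begin{equation}\label{eq:omega}
\Delta\omega(Y)\ge w(Y)-f(Y).
\end{equation}
Lemma~\ref{lem:test} gives $\sum_n\EE(w(Y_n)-f(Y_n))\le\rho k^2$. Together with \eqref{eq:fragile} and $k\le\rho k^2$, this proves both estimates.
\end{proof}

\section{One point per level}

A run is \textbf{long} if it has at least $3Q$ points. The long runs form a tree $\cT=\cT(Y)$, which is empty if $|Y|<3Q$. By Lemma~\ref{lem:basic}, they all have level less than $h$, and $\cT$ has at most $w(Y)+1$ leaves.

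A long run \textbf{loses} those of its points that lie in no long child. It loses at least one point, and if $\cT\neq\varnothing$ then each point of $Y$ is lost exactly once. The \textbf{waste}
\[
\Omega(Y)=|Y|-|\cT(Y)|
\]
thus counts the losses in excess of one point per long run. A sharp constant requires the waste to be negligible.

\begin{lemma}\label{lem:waste}
We have $\sum_n\EE\,\Omega(Y_n)=O(k^2/R)$.
\end{lemma}

\begin{proof}
The values $n<3Q$ contribute at most $3Qk=O(k^2/R)$, so we consider sets with non-empty tree. A \textbf{checkpoint} is a long run whose level $j$ is a multiple of $K$. Its \textbf{epoch} consists of itself and its long descendants of level less than $j+K$. The epochs partition $\cT$. A checkpoint is \textbf{good} if
\begin{itemize}
\item it has at least $8M$ points,
\item its first $M$ labels and its last $M$ labels form $K$-regular sequences, and
\item no run of its epoch creates a wall.
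\end{itemize}
Otherwise it is \textbf{bad}.

\medskip\noindent\emph{Good epochs.}
We claim that the epoch of a good checkpoint is a path of $K$ runs, each of which loses exactly one point apart from the final trimming. Suppose inductively that after $t<K$ steps we have a run $V$ whose two end windows of length $M-tR\ge4Q$ are $(K-t)$-regular. In each window the ranks of the gaps are strictly monotone.

A junction has higher rank than both neighbouring gaps, so there is none within distance $Q$ of an end. As $V$ creates no wall, it has no junction at all, and its core lies among the $2Q$ points nearest to one end, say the left one. The gaps bounding the core have higher rank than those inside. Therefore the ranks increase along the left window, and the core is an initial interval. So only the first point of $V$ is removed.

The new label of a point is the largest rank to its left. On the left window, the new labels are thus the derived sequence. On the right window the ranks must also increase, as otherwise $R$ points would share a new label. For the same reason, some gap among the first $R$ points of that window has higher rank than all earlier gaps of $V$. From there on, the new labels again agree with the derived sequence. This completes the induction.

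Each good epoch therefore has $K$ runs and wastes $4R$ points. The good epochs together waste at most $4R|Y|/K=4|Y|/R$.

\medskip\noindent\emph{Bad epochs.}
Let $V$ be a long run that creates $w_V$ walls. Every junction and every core of $V$ lies within distance $3Q$ of an end of $V$ or of one of these walls. A point at distance more than $8Q$ from the ends and the walls thus belongs to a long child. Hence $V$ loses $O(Q(1+w_V))$ points.

By Lemma~\ref{lem:basic}(3), an epoch that creates $w'$ walls has at most $K(1+w')$ runs. If $\beta(Y)$ denotes the number of bad checkpoints, it follows that
\begin{equation}\label{eq:waste}
\Omega(Y)\le4|Y|/R+O\big(KQ(\beta(Y)+w(Y))\big).
\end{equation}

\medskip\noindent\emph{The number of bad checkpoints.}
At most $w$ epochs create a wall. At most $8M(w+1)$ long runs have fewer than $8M$ points, since sizes increase strictly along the path from a leaf to the root. It remains to count the checkpoints with at least $8M$ points and an irregular end.

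For a set $A$ of sequences of length $4M$, let $\nu(A)$ be the sum over $n\le k$ of the expected number of checkpoints of $Y_n$ that have at least $8M$ points and whose first $4M$ labels form a sequence in $A$. These sequences are non-constant by Lemma~\ref{lem:basic}(1). We verify \eqref{eq:spread} for $\nu$.

Fix $I\subseteq[4M]$ of size $t$, put $d=4M-t$, and fix a set $A$ of sequences of length $t$. Let $F_a(Y)$ be the indicator that the $a$th point of $Y$ is the left end of a checkpoint with at least $4M$ points whose first $t$ labels form a sequence in $A$. Because of trimming, no two checkpoints have the same left end.

Suppose that a checkpoint of $Y_n$ with at least $8M$ points begins at $y_a$, and that its labels satisfy $z_I\in A$. Delete the $d$ points $y_{a-1+i}$ with $i\in[4M]\sm I$. By Lemma~\ref{lem:stable}, applied $d$ times, the resulting set has $F_a=1$. This happens with probability at most $\EE F_a(Y_{n-d})+d\epsilon$. Summing over $a$ and $n$, we get
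\[
\nu(z_I\in A)\le\sum_n\sum_a\EE F_a(Y_n)+4M\epsilon k^2\le\nu(z_{[t]}\in A)+O(M\rho k^2).
\]
In the second inequality, the checkpoints with fewer than $8M$ points are accounted for by the bound $8M(w+1)$ and Lemma~\ref{lem:walls}. Replacing $A$ by its complement gives the reverse inequality. So \eqref{eq:spread} holds with $\theta=O(M\rho k^2)$.

By Lemma~\ref{lem:regular}, irregular left ends contribute $O(M^3\rho k^2)$ to $\sum_n\EE\beta(Y_n)$. The same argument applies to right ends. There the deletions lower the index of the end by $d$, which does not affect the sum over $a$. Thus $\sum_n\EE\beta(Y_n)=O(M^3\rho k^2)$. Since $KQM^3\rho=O(R^{26}\rho)=O(1/R)$, the lemma follows from \eqref{eq:waste}.
\end{proof}

\section{Proof of Theorem~\ref{thm:height}: Counting every point twice}

Put $H=h+\lceil R^{-1/2}/\rho\rceil$, so that $H=O(1/\rho)$ and $h/(H-h)\le2\sqrt R$. A gap is \textbf{deep} in a run if the run has at least $Q$ points on each side of it. Define $p(Y,g)=0$ if $g$ is a wall gap, and otherwise
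\[
p(Y,g)=\min\Big(\{H\}\cup\big\{\,j+|U| : g\text{ is deep in a run $U$ of level }j\,\big\}\Big).
\]
In the construction of Theorem~\ref{thm:uniform}, $p$ should be thought of as the size of the block containing $g$. We shall bound from below
\[
D(Y)=-\Delta p(Y)=\sum_gp(Y,g)-\sum_{y\text{ interior}}p(Y\sm y,g_y).
\]

\begin{lemma}\label{lem:drift}
For every $Y$ and every choice of thresholds,
\[
D(Y)\ge2|Y|-(2+2\sqrt R)\,\Omega(Y)-(2R+1)\,w(Y)-Hf(Y).
\]
\end{lemma}

\begin{proof}
A \textbf{segment} is a maximal sequence of consecutive gaps none of which is a wall gap. Let $x$ be the number of interior points that lie in no wall and whose two gaps both have $p<H$. We first show that
\begin{equation}\label{eq:segments}
D(Y)\ge\sum_{\sigma}\min_{g\in\sigma}p(Y,g)+x-Hf(Y),
\end{equation}
where $\sigma$ ranges over the segments.

If $y$ lies in a wall, then $p(Y\sm y,g_y)$ vanishes unless $y$ is fragile, and it is always at most $H$. Any other interior point $y$ has two gaps $g,g'$ in the same segment. Put $a=\max\{p(Y,g),p(Y,g')\}$. If $a=H$, then trivially $p(Y\sm y,g_y)\le a$. If $a<H$, the runs realising the two minima both contain $y$, so they are nested. Both gaps are deep in the larger one, say $U$ of level $j$, and $j+|U|\le a$. By Lemma~\ref{lem:stable}, $U\sm y$ is a run of level $j$ for $Y\sm y$, and $g_y$ is deep in it. Hence $p(Y\sm y,g_y)\le a-1$.

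By Lemma~\ref{lem:basic}(3), the runs having a deep gap in a given segment are nested, and so are their sets of deep gaps. The sublevel sets of $p$ on the segment are therefore intervals. In other words, its values $p_1,\ldots,p_t$ on the segment first decrease and then increase, weakly. For such a sequence,
\[
\sum_{i\le t}p_i-\sum_{i<t}\max\{p_i,p_{i+1}\}=\min_ip_i .
\]
This proves \eqref{eq:segments}.

\medskip
Let $U$ be a leaf of $\cT$, of level $j$. It has more than $Q$ deep gaps, and walls are disjoint with at most $2R+1$ points each. So one of these gaps lies in a segment $\sigma$. Any run $U'$ of level $j'$ with a deep gap in $\sigma$ is $U$ itself, an ancestor or a descendant. In each case $j'+|U'|\ge j+1$. Also $H\ge j+1$, so $p\ge j+1$ on $\sigma$. Distinct leaves give distinct segments, by Lemma~\ref{lem:basic}(3).

Now $j+1$ is the number of long runs containing $U$. Let $\cT_1$ be the set of long runs that contain exactly one leaf. Summing over the leaves, we obtain
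\begin{equation}\label{eq:leaves}
\sum_\sigma\min_{g\in\sigma}p(Y,g)\ge2|\cT|-|\cT_1|.
\end{equation}

\medskip
The term $x$ supplies the missing $|\cT_1|$. The set $\cT_1$ is a union of maximal paths, one ending at each leaf, whose first runs are disjoint. Consider such a path with $t$ runs, starting with a run $U$ of level $j$. Then $j+t\le h$ and $|U|\ge3Q+t-1$.

If $j+|U|<H$, then $U$ has $|U|-2Q\ge t$ points whose two gaps are deep in $U$. Each of them is counted by $x$ unless it lies in a wall.

If $j+|U|\ge H$, then the path contributes $|U|-t\ge H-h$ to the waste. There are at most $\Omega/(H-h)$ such paths, and each has at most $h$ runs. Therefore
\[
x\ge|\cT_1|-2\sqrt R\,\Omega-(2R+1)w .
\]
Combine this with \eqref{eq:segments}, \eqref{eq:leaves} and $|\cT|=|Y|-\Omega$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
(1) The function $\phi=1-p/H$ takes values in $[0,1]$. If $|Y|\ge2$, then $Y$ has one more gap than it has interior points, so $\Delta\phi(Y)=D(Y)/H-1$. Lemma~\ref{lem:test} yields
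\[
\sum_{n=2}^k\EE D(Y_n)\le H\Big(k+\frac{\epsilon k^2}2\Big)=H\rho k^2 .
\]
By Lemmas~\ref{lem:drift}, \ref{lem:walls} and~\ref{lem:waste}, the left hand side is at least $(1-O(R^{-1/2}))k^2$. Hence $H\rho\ge1-O(R^{-1/2})$. As $(H-h)\rho=O(R^{-1/2})$ and $R^{-1/2}=O(\rho^{1/54})$, the claim follows.

(2) Fix a small $\eta>0$ and let $k\to\infty$. After replacing $k$ by $\lfloor(1-\eta)k\rfloor$, we may assume that $k\epsilon\le1-\eta$. Then $1\le\rho k\le3/2$, so $R\to\infty$ and $R=o(k)$. By Lemma~\ref{lem:walls}, some $n_0$ between $(1-2\eta)k$ and $(1-\eta)k$ has $\EE w(Y_{n_0})=O(1/\eta)$. The expected number of wall gaps of $Y_{n_0}$ is then $o(k)$.

Choose $n$ uniformly in $(n_0,k]$. Lemma~\ref{lem:test} for $\omega$, together with \eqref{eq:omega} and Lemma~\ref{lem:walls}, gives $\EE w(Y_n)\le1-\eta+o(1)$. Lemma~\ref{lem:waste} gives $\EE\Omega(Y_n)=o(k)$. So with positive probability $w(Y_n)=0$ and $\Omega(Y_n)\le\eta k$. On this event $\cT$ is a path, whence
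\[
h\ge|\cT|=n-\Omega(Y_n)\ge(1-3\eta)k.
\]
Since $\eta$ is arbitrary, this completes the proof.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:height}]
Consider a $(k,\epsilon)$-tolerant set. We may assume that $\rho$ is small and that $\gamma=\EE y_k/k\ge1$ is finite. Put $y_0=0$ and $k'=\min\{k,\lceil\rho^{-2}\rceil\}$. Since $[k]$ contains at least $k/(2k')$ disjoint intervals of length $k'$, there is $0\le t\le k-k'$ with $\EE(y_{t+k'}-y_t)\le2k'\gamma$.

The sequence $(y_{t+i}-y_t)_{i\le k'}$ satisfies \eqref{eq:tol}. Its last term exceeds $T=2k'\gamma\rho^{-2}$ with probability at most $\rho^2$. When it does, replace the sequence by $(1,\ldots,k')$. The new sequence is bounded by $T$ and satisfies \eqref{eq:tol} with $\epsilon+2\rho^2$ in place of $\epsilon$. The corresponding value of $\rho$ has increased by at most $2\rho^2$. Proposition~\ref{prop:main}(1) now gives
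\[
\frac{1-O(\rho^{1/54})}{\rho}\le\log^*T\le\log^*\gamma+\log^*\frac1\rho+O(1),
\]
and the last two terms are absorbed by the error on the left.

The assertion for $k\le1/\epsilon$ follows from Proposition~\ref{prop:main}(2), because $\log^*N\le\log^*(N/k)+\log^*k+O(1)$.
\end{proof}

\section{Back to the facial monoid}

We use the following description of $S$ from \cite[Lemmas~4.1 and~4.2]{HMT}. Each element of $S$ can be written uniquely as $s_{i_1}\cdots s_{i_n}$ with $i_1<\cdots<i_n$, and so corresponds to the finite set $F=\{i_1,\ldots,i_n\}$. Left multiplication by $s_i$ adjoins to $F$ the $i$th smallest point of $\NN\sm F$. The defining relations preserve length, so the element has length $|F|$.

\begin{proof}[Proof of Corollary~\ref{cor:monoid}]
Let $E\subseteq[N]$ be $(k,\epsilon)$-tolerant. Then $F=[N]\sm E$ has at most $N-k$ points, and for $i\le k$ multiplication by $s_i$ takes it to $[N]\sm\alpha_iE$. Hence $k+\Lambda(k,\epsilon)\le N(k,\epsilon)$.

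Conversely, suppose that the law of $F$ is $\epsilon$-invariant under $s_1,\ldots,s_k$ and that $|F|\le\Lambda$. Then $\NN\sm F$ is $(k,\epsilon)$-tolerant and satisfies $y_k\le k+\Lambda$. The proof of the lower bounds in Theorem~\ref{thm:height} uses only the first $k$ points of a tolerant set, so it applies.
\end{proof}

\end{document}
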